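# Delta Sequences and the Topology of Equicritical Strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equicritical stratum consists of the monic squarefree polynomials of degree $n$ whose critical points have prescribed multiplicities. Salter asked whether these spaces are aspherical, and what their fundamental groups are. We show that a stratum is aspherical if and only if its polynomials have at most two critical points. The proof lifts Armstrong's shifting and rotation of delta sequences from the symmetric group to the fundamental group, where they produce an abelian subgroup of excessive rank. By a separate argument we show that, with three or more critical points, the fundamental group is an explicit subgroup of the braid group on the roots and critical points.

## 1. Introduction

This paper applies the combinatorics of minimal factorizations to the topology of spaces of polynomials. We first describe the problem and its background, then state the results.

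### 1.1. Stratified Braid Groups

Fix positive integers $\kappa=(k_1,\dots,k_p)$ with sum $n-1$. Let $S_\kappa$ be the space of monic complex polynomials of degree $n$ that have $n$ distinct roots and $p$ distinct critical points, of multiplicities $k_1,\dots,k_p$. These *equicritical strata* partition the configuration space of $n$ points in the plane. Salter [S1, S2] named $\pi_1(S_\kappa)$ a *stratified braid group*. He asked for a description of this group, and whether $S_\kappa$ is a $K(\pi,1)$, as the whole configuration space is. Three lines of work bear on these questions.

**Monodromy.** A loop in $S_\kappa$ braids the roots. Salter [S1] determined which braids occur, once $n$ is large enough, in terms of a framing of the punctured plane. Following the critical points as well gives a finer monodromy, with values in the braid group on $n+p$ strands. Huxford and Salter [HS] proved that it is not injective when $p=2$. To our knowledge, injectivity and asphericity were both open for $p\ge3$.

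**Differentials.** The form $df/f$ makes $S_\kappa$ resemble a stratum of differentials, where the analogous question is the Kontsevich–Zorich conjecture. Chen, Huang, Qiu and Yu recently found non-aspherical strata in genus one [CHQY1] and disproved that conjecture [CHQY2]. In genus zero, however, strata of differentials are configuration spaces and are aspherical. The space $S_\kappa$ is only the locus in such a stratum where all finite residues equal $1$. Loci of fixed residues were studied by Gendron and Tahar [GT] and by Chen, Gendron, Prado and Tahar [CGPT].

**Factorizations.** A polynomial is classically encoded by a minimal factorization of an $n$-cycle; see Catanese and Wajnryb [CW] and Dougherty and McCammond [DM]. Armstrong [A] built the $k$-divisible noncrossing partitions from minimal factorizations whose factors need not be reflections. He called them *delta sequences* and equipped them with shifts and a rotation. These are the tools we borrow.

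### 1.2. Results and Motivation

**Theorem 1.1.** *The stratum $S_\kappa$ is a $K(\pi,1)$ if and only if $p\le2$.*

The first case of failure is the space of quartics with distinct roots and distinct critical points. Varying the constant term of such a quartic gives loops $a_1,a_2,a_3$ that permute the roots by $(12),(23),(34)$. Put $w=a_1a_2a_3$. We will see that
$$m=a_1\,(w^{-1}a_1w)\,a_1^{-2}$$
commutes with $w^4$. Together with two twists of the critical points, these elements generate $\mathbb Z^4$ in a space of homotopy dimension at most $3$. The same word $m$ works whenever $p\ge3$.

To state the second result, let $\mathcal C$ be the space of ordered configurations $(x_1,\dots,x_n;y_1,\dots,y_p)$ of distinct points in $\mathbb C$. Put
$$P=\prod_j(z-x_j),\qquad Q=\prod_i(z-y_i)^{k_i},\qquad r_j=\frac{nQ(x_j)}{P'(x_j)}. \tag{1.1}$$
The $r_j$ are the residues of $\omega=nQ\,dz/P$. They all equal $1$ exactly when $P'=nQ$. So the locus $X=\{r_1=\dots=r_n=1\}$ is a finite cover of $S_\kappa$.

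Let $B_{n,\kappa}$ be the group of braids that may permute the $x_j$ among themselves, and the $y_i$ of equal multiplicity among themselves. Such a braid is represented by a path in $\mathcal C$ with both ends in $X$. We call it *framed* if every $r_j$ has winding number zero along this path.

**Theorem 1.2.** *If $p\ge2$, the image of the monodromy $\pi_1(S_\kappa)\to B_{n,\kappa}$ is the group of framed braids. If $p\ge3$, the monodromy is injective.*

By [HS], the hypothesis $p\ge3$ cannot be weakened to $p\ge2$.

### 1.3. Outline

Section 2 lifts delta sequences to loops in $S_\kappa$ and proves a commutation rule for the lifts. Section 3 deduces Theorem 1.1 from this rule. Section 4 proves Theorem 1.2 by Morse theory and is independent of Sections 2 and 3. Section 5 suggests two problems.

## 2. Delta Sequences and Polynomials

Here we set up the dictionary between factorizations and loops. Permutations are composed from right to left, and $c=(1\,2\cdots n)$.

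### 2.1. Shifting and Rotation

Let $(g_1,\dots,g_p)$ be a sequence in any group, with product $w$. A *shift* replaces adjacent entries $(g,h)$ by $(ghg^{-1},g)$ or by $(h,h^{-1}gh)$, as in [A, Lemma 3.1.2]. Shifts preserve the product. They can make any two entries adjacent without changing those two entries.

The *rotation* of [A, §3.4.6] and its inverse send the sequence to
$$(wg_pw^{-1},g_1,\dots,g_{p-1})\qquad\text{and}\qquad(g_2,\dots,g_p,w^{-1}g_1w). \tag{2.1}$$
Both are composites of shifts. The $p$-th power of the rotation conjugates every entry by $w$. These remarks also apply to any block of consecutive entries.

A *delta sequence* is a factorization $c=\delta_1\cdots\delta_p$ in which the reflection lengths of the factors sum to $n-1$. (In the notation of [A], we take $\delta_0=1$.)

**Definition 2.1.** The *interval sequence* of $(k_1,\dots,k_p)$ is the delta sequence of cycles
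$$\delta_i=(n_{i-1},\,n_{i-1}+1,\dots,n_i),\qquad n_i=1+k_1+\dots+k_i .$$

### 2.2. Frames

Choose distinct points $u_1,\dots,u_p\in\mathbb C$ and a distant base point $t_0$. The group $F=\pi_1(\mathbb C\setminus\{u_1,\dots,u_p\},t_0)$ is free on standard loops $a_1,\dots,a_p$, whose product $w$ encircles all the $u_i$. Define $\delta:F\to\mathfrak S_n$ by sending $(a_1,\dots,a_p)$ to the interval sequence of $\kappa$.

By the Riemann existence theorem, $\delta$ is the monodromy of a branched cover of the sphere, totally ramified over $\infty$. Minimality of the factorization says that the cover has genus zero. So it is a monic polynomial $f$, with a single critical point, of multiplicity $k_i$, over each $u_i$. The map $t\mapsto f-t$ induces a homomorphism
$$F\longrightarrow G:=\pi_1(S_\kappa,\,f-t_0).$$
We write $g\equiv h$ when $g,h\in F$ have the same image in $G$.

**Definition 2.2.** A *frame* is a sequence in $F$ obtained from $(a_1,\dots,a_p)$ by shifts. It is an *interval frame* if $\delta$ carries it to the interval sequence of some rearrangement of $\kappa$.

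Shifts are Artin's action of the braid group. Hence each frame is the image of $(a_1,\dots,a_p)$ under a homeomorphism of the punctured plane.

### 2.3. Moving Critical Values

We use the following consequence of the Ahlfors–Bers theorem [AB]. Suppose that $g:\mathbb C\to\mathbb C$ equals $f$ outside a compact set and is locally of the form $\alpha\circ f$, with $\alpha$ an orientation-preserving diffeomorphism. Then there is a unique quasiconformal homeomorphism $\phi(z)=z+O(1/z)$ such that $g\circ\phi^{-1}$ is a monic polynomial. We call this polynomial the *straightening* of $g$. It has the same critical multiplicities as $f$. Both it and $\phi$ vary continuously when the maps $\alpha$ vary continuously in the $C^1$ topology.

**Commutation Lemma 2.3.** *Let $g,h$ be two entries of a frame. If $\delta(g)$ and $\delta(h)$ have disjoint supports, then $gh\equiv hg$.*

*Proof.* After shifting, we may assume that $g$ and $h$ are adjacent. There is then an open disc $D$, containing exactly two critical values $u,u'$, such that $g$ and $h$ are the standard generators of $\pi_1(D\setminus\{u,u'\})$, joined to $t_0$ by a common path.

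The components of $f^{-1}(D)$ correspond to the orbits of $\langle\delta(g),\delta(h)\rangle$. So the critical points over $u$ and $u'$ lie in different components $E$ and $E'$.

For $v\in D$, choose a compactly supported diffeomorphism $\alpha_v$ of $D$ with $\alpha_v(u)=v$, continuously in $v$ and with $\alpha_u=\mathrm{id}$. Choose $\alpha'_{v'}$ in the same way for $u'$. Replace $f$ by $\alpha_v\circ f$ on $E$ and by $\alpha'_{v'}\circ f$ on $E'$, and straighten. The resulting polynomial $f_{v,v'}$ has critical multiplicities $\kappa$, even when $v=v'$. Its critical values in $D$ are $v$ and $v'$, and $f_{u,u'}=f$. We obtain a continuous map
$$\{(v,v',t)\in D^3:\ t\ne v,\ t\ne v'\}\longrightarrow S_\kappa,\qquad (v,v',t)\mapsto f_{v,v'}-t.$$
Its domain is homeomorphic to $\mathbb C\times(\mathbb C^*)^2$, so it has abelian fundamental group. It contains the slice $\{u\}\times\{u'\}\times(D\setminus\{u,u'\})$, which carries $g$ and $h$. ∎

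## 3. The $K(\pi,1)$ Property

We first dispose of the small cases and bound the dimension. We then construct an abelian subgroup whose rank exceeds the bound.

### 3.1. Small Values of $p$

Let $f_y(z)=\int_0^z nQ$, and put
$$Y=\{(y,t)\in\mathbb C^p\times\mathbb C:\ \text{the } y_i \text{ are distinct and } t\ne f_y(y_i)\text{ for all } i\}.$$
The map $(y,t)\mapsto f_y-t$ is a finite connected covering of $S_\kappa$.

**Lemma 3.1.** *If $p\le2$, then $S_\kappa$ is aspherical. For any $p$, if $S_\kappa$ is aspherical then $G$ does not contain $\mathbb Z^{p+1}$.*

*Proof.* If $p=1$, then $Y\cong\mathbb C\times\mathbb C^*$. If $p=2$, the difference of the two critical values is a nonzero constant times $(y_1-y_2)^n$, by the beta integral. So $Y$ is a bundle of twice-punctured planes over $\mathbb C\times\mathbb C^*$, and it is aspherical.

In general, translation of $z$ gives $Y\cong\mathbb C\times Y'$, where $Y'=Y\cap\{y_1=0\}$ is a hypersurface complement in $\mathbb C^p$. A smooth affine variety of dimension $p$ has the homotopy type of a complex of dimension at most $p$ [AF]. If $Y$ were aspherical and $G$ contained $\mathbb Z^{p+1}$, some cover of this complex would be homotopy equivalent to a torus of dimension $p+1$. This is impossible. ∎

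### 3.2. An Invariant of Rotation

For the rest of this section, assume $p\ge3$. For $g\in F$ define
$$L(g)=g\,(w^{-1}gw)\,g^{-2},\qquad R(g)=g^{-2}\,(wgw^{-1})\,g.$$
In the next two lemmas, $k_i$ and $n_i$ refer to the rearrangement of $\kappa$ belonging to the given frame. The first lemma says that one element of $G$ can be read from either end of an interval frame.

**Lemma 3.2.** *Every interval frame $(g_1,\dots,g_p)$ satisfies $L(g_1)\equiv R(wg_pw^{-1})$.*

*Proof.* Put
$$a=g_1,\qquad b=g_2\cdots g_{p-1},\qquad e=wg_pw^{-1},\qquad a'=w^{-1}aw.$$
Then $w=eab$.

The supports of $\delta(g_2),\dots,\delta(g_{p-1})$ lie in $\{n_1,\dots,n_{p-1}\}$. This set misses the support $\{n_{p-1}+1,\dots,n,1\}$ of $\delta(e)$. It also misses the support $\{n,1,\dots,n_1-1\}$ of $\delta(a')$. Applying Lemma 2.3 to the two frames (2.1), we find that $b$ commutes in $G$ with both $e$ and $a'$. Therefore
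$$wew^{-1}\equiv(ea)\,e\,(ea)^{-1},\qquad a'\equiv ba'b^{-1}=(ea)^{-1}a\,(ea).$$
Substituting gives $L(a)\equiv e^{-1}aea^{-1}\equiv R(e)$. ∎

**Lemma 3.3.** *If $\math䔥{}(g_1,\dots,g_p)$ is an interval frame, then so is*
$$w^{-k_1}\,(g_2,\dots,g_p,\;w^{-1}g_1w)\,w^{k_1}, \tag{3.1}$$
*where the conjugation is entrywise. Moreover, $L(w^{-k_1}g_2w^{k_1})\equiv L(g_1)$.*

*Proof.* The sequence (3.1) is a frame by Section 2.1. Conjugation by $c^{-k_1}$ subtracts $k_1$ from each symbol. So the first $p-1$ entries give consecutive interval cycles from $1$ to $n-k_1$, and the last gives $(n-k_1,\dots,n)$.

For the second assertion, we rotate only the first two entries. Put $q=g_1g_2$ and $h=g_3\cdots g_p$, so that $w=qh$ and $\delta(q)=(1,\dots,n_2)$. Consider the frames
$$\mathbf g^{(j)}=(q^{-j}g_2q^{j},\ q^{-j-1}g_1q^{j+1},\ g_3,\dots,g_p),\qquad 0\le j\le k_1 .$$
The first entry has support $\{k_1+1-j,\dots,n_2-j\}$. For $j\ge1$ this misses $\{n_2,\dots,n\}$, so by Lemma 2.3 the entry commutes with $h$ in $G$. Induction on $j$ now gives
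$$w^{-j}g_2w^{j}\equiv q^{-j}g_2q^{j}\qquad(0\le j\le k_1). \tag{3.2}$$

The first two entries of $\mathbf g^{(k_1)}$ give the cycles $(1,\dots,k_2+1)$ and $(k_2+1,\dots,n_2)$. So $\mathbf g^{(k_1)}$ is an interval frame. Since $p\ge3$, its last entry is still $g_p$. Two applications of Lemma 3.2 yield
$$L(q^{-k_1}g_2q^{k_1})\equiv R(wg_pw^{-1})\equiv L(g_1),$$
and (3.2) completes the proof. ∎

**Theorem 3.4.** *The element $m=L(a_1)$ commutes with $w^n$ in $G$.*

*Proof.* Starting from $(a_1,\dots,a_p)$, apply (3.1) a total of $p$ times. The inverse rotations contribute conjugation by $w^{-1}$. The other factors contribute conjugation by $w^{-(k_1+\dots+k_p)}=w^{-(n-1)}$. Thus the first entry becomes $w^{-n}a_1w^n$, and
$$m\equiv L(w^{-n}a_1w^n)=w^{-n}mw^n.\qquad∎$$

### 3.3. A Large Abelian Subgroup

The remaining generators twist nested groups of critical points.

**Lemma 3.5.** *There are pairwise commuting elements $T_2,\dots,T_p\in G$ that commute with $w$ and $m$. The braid of critical points induced by $T_j$ is the full twist on the first $j$ of them.*

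*Proof.* Choose nested discs $D_2\subset\dots\subset D_p$ missing $t_0$, where $D_j$ encloses $u_1,\dots,u_j$ and is disjoint from the loops $a_{j+1},\dots,a_p$. In a smooth coordinate in which these discs are round and concentric, let $\alpha_j^s$ be the flow that turns $D_j$ through the angle $2\pi s$ and tapers off in a thin annulus outside it. These flows commute.

Since $\delta(a_1\cdots a_j)=(1,\dots,n_j)$, one component $E_j$ of $f^{-1}(D_j)$ has degree $n_j$ and contains the first $j$ critical points. The other components have degree one. Hence $\alpha_j^{n_j}$, the $n_j$-th power of a Dehn twist, lifts:
$$\alpha_j^{n_j}\circ f=f\circ\tau_j .$$
Here $\tau_j$ is a single twist about $\partial E_j$, composed with twists about discs containing no critical point.

For $s=(s_2,\dots,s_p)$, let $f_s$ be the straightening of $\alpha^s\circ f$, where $\alpha^s=\prod_j\alpha_j^{n_js_j}$. The displayed identity shows that $f_s$ has period one in each variable. So $s\mapsto f_s-t_0$ is a map from a torus to $S_\kappa$. Let $T_2,\dots,T_p$ be its coordinate loops.

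Along $T_j$, the straightening homeomorphism moves from the identity to $\tau_j$. This identifies the braid of critical points.

For $\gamma\in F$, the family of loops $f_s-\alpha^s(\gamma)$ shows that transport along $T_j$ sends $\gamma$ to $\alpha_j^{n_j}(\gamma)$. If $j<p$, this automorphism fixes $w$ and $a_p$. It therefore fixes $R(wa_pw^{-1})\equiv m$. If $j=p$, it is conjugation by $w^{\pm n}$, which fixes $w$ and, by Theorem 3.4, fixes $m$ in $G$. ∎

*Proof of Theorem 1.1.* By Lemma 3.1, it suffices to show that for $p\ge3$ the $p+1$ commuting elements $T_2,\dots,T_p,w^n,m$ are independent. Suppose that
$$T_2^{e_2}\cdots T_p^{e_p}\,w^{ne}\,m^{e'}=1.$$

Elements of $F$ do not move the critical points. So the linking number of the first and $j$-th critical points is $e_j+\dots+e_p$, and every $e_j$ vanishes.

The discriminant of $f-t$ is a constant times $\prod_i(t-u_i)^{k_i}$. It winds $n-1$ times along $w$ and zero times along $m\in[F,F]$. Hence $e=0$.

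Finally, $\delta(m)$ is conjugate to $(c^{-1}\delta_1c)\,\delta_1^{-1}$. This is nontrivial, because the two cycles have different supports. So $m$ braids the roots nontrivially. Braid groups are torsion-free, and therefore $e'=0$. ∎

## 4. The Fundamental Group

We now assume $p\ge2$ and regard $X$ as a fibre of the residue map (1.1). The plan is to show that this map behaves like a fibration in low dimensions. For other maps, this strategy appears in Shimada [Sh] and in Dimca, Papadima and Suciu [DPS]. The role of resonance is known from [GT, CGPT]. The main step here is Lemma 4.4, which controls what happens when a resonance is crossed.

### 4.1. The Residue Map

The map $r=(r_1,\dots,r_n)$ takes values in
$$\mathcal B=\{b\in(\mathbb C^*)^n:\ b_1+\dots+b_n=n\}.$$
This is the complement of $n$ hyperplanes in general position in $\mathbb C^{n-1}$. By Hattori [H], it is homotopy equivalent to the $(n-1)$-skeleton of the $n$-torus. In particular:

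- winding numbers identify $\pi_1(\mathcal B)$ with $\mathbb Z^n$ when $n\ge3$;
- $\pi_2(\mathcal B)=0$ when $n\ge4$.

Since $r$ is invariant under affine changes of $z$, we may work on $M=\mathcal C\cap\{x_1=0,\ x_2=1\}$. We have $\mathcal C\cong M\times\mathrm{Aff}(\mathbb C)$. Write $M_A=r^{-1}(A)\cap M$ for $A\subseteq\mathcal B$.

**Lemma 4.1.** *The map $r$ is a submersion. This holds for $p=1$ as well.*

*Proof.* A tangent vector to $\mathcal C$ is determined by the variation
$$\dot\omega=\omega\Big(\sum_j\frac{\dot x_j}{z-x_j}-\sum_i\frac{k_i\dot y_i}{z-y_i}\Big).$$
If $\dot r=0$, then $\dot\omega=dV$ for a rational function $V$ with at most simple poles at the $x_j$ and no other poles on the sphere.

Impose the $p-1$ linear conditions that the values $V(y_i)$ agree, and normalize these values to zero. Since $\dot\omega$ vanishes to order at least $k_i-1$ at $y_i$, we get $V=(Az+A')Q/P$ for constants $A,A'$. Thus $\dim\ker dr\le p+1$, and $dr$ has rank $n-1$. ∎

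The fibres of $r$ in $M$ therefore have dimension $p-1$.

### 4.2. The Boundary

Adding the marked point $\infty$ identifies $M$ with $\mathcal M_{0,n+p+1}$. Let $\overline M$ be its compactification by stable curves, a smooth projective variety with normal crossing boundary [K]. Forgetting the $y_i$ gives a map
$$\pi:\overline M\to\overline N:=\overline{\mathcal M}_{0,n+1}.$$
Let $N$ be the interior of $\overline N$.

The boundary divisors $D_I$ of $\overline N$ record collisions of the $x_j$ with $j\in I$, where $2\le|I|\le n-1$. Define the *resonance hyperplanes*
$$H_I=\Big\{b\in\mathcal B:\ \sum_{j\in I}b_j=0\Big\}.$$
A point on none of them is *nonresonant*. The point $\mathbf 1=(1,\dots,1)$ is an example.

A boundary divisor of $\overline M$ records a collision of points $x_j$ ($j\in I$) and $y_i$ ($i\in J$). Call it *tame* if $I=\emptyset$ or $\sum_{i\in J}k_i=|I|-1$. Let $M^+$ be $\overline M$ with all the other boundary divisors removed.

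**Lemma 4.2.**

1. *The map $r$ extends to $M^+\to\mathcal B$ and is a submersion on every boundary stratum of $M^+$.*
2. *If a compact subset of $\mathcal B\times\overline N$ misses every $H_I\times D_I$, its preimage under $(r,\pi)$ in $M$ is relatively compact in $M^+$.*
3. *Over the nonresonant points, $r:M\to\mathcal B$ is a fibre bundle.*

*Proof.* (1) By (1.1), the order of $r_j$ along the divisor $(I,J)$ is $\sum_{i\in J}k_i-|I|+1$ for $j\in I$, and zero otherwise. So each $r_j$ extends to $M^+$ without zeros or poles.

Given a stable curve in $M^+$, contract the subtrees carrying only points $y_i$, adding their multiplicities. On each remaining component $v$, place the node leading toward $\infty$ (or $\infty$ itself) at infinity, and regard the other nodes as roots. Tameness makes this a configuration of the type (1.1). Let $r^v$ be its residue vector, scaled to have sum one.

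Passing to the limit in (1.1) shows that $r_j/n$ is the product of the entries of the vectors $r^v$ along the path from $\infty$ to $x_j$. Conversely, those entries are ratios of nonzero partial sums of the $r_j$. So $(r^v)_v\mapsto r$ is a local isomorphism. A stratum is the product of the moduli spaces of its components, and Lemma 4.1 applies to each $r^v$.

(2) Each $(b,\xi)\in\mathcal B\times\overline N$ determines a unique logarithmic differential on the stable curve $\xi$, with residues $b_j$ at the $x_j$ and $-n$ at $\infty$. It varies holomorphically with $(b,\xi)$. Its residue at a node of type $I$ is $\pm\sum_{j\in I}b_j$.

Suppose that a sequence in $M$ converges in $\overline M$, and that its image converges to a point $(b,\xi)$ of the given compact set. All residues at nodes and marked points of $\xi$ are nonzero. So the zeros $y_i$ converge to smooth unmarked points of $\xi$. The limit in $\overline M$ is therefore $\xi$ with some trees attached that carry only points $y_i$.

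Counting degrees shows that the side of a node of $\xi$ containing the $x_j$ with $j\in I$ carries $|I|-1$ zeros, with multiplicity. Hence every node of the limit is tame.

(3) By (2), the extended map is proper over the nonresonant points. By (1), vector fields on the base lift to vector fields tangent to the boundary divisors. Their flows give local trivializations. ∎

### 4.3. Crossing a Resonance

Fix $I$. The only loss of compactness caused by $H_I$ occurs over $D_I$, and near $D_I$ there are many holomorphic functions.

**Lemma 4.3.** *There are a neighbourhood $U$ of $D_I$ and a smooth function $\psi:M\to\mathbb R$ with these properties.*

1. *For each compact $A\subset\mathcal B$, the function $-\psi$ is proper and bounded below on $M_A$.*
2. *Near a boundary point of $M^+$, with local boundary equations $t_i=0$, the function $\psi$ is $\sum_i e_i\log|t_i|$ plus a smooth function, and every $e_i>0$.*
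3. *On $M\cap\pi^{-1}(U)$, the Levi form of $\psi$ is the pullback of a positive definite form on $N\cap U$.*

*Proof.* Take two marked points of $\overline N$ indexed by $I$ and two others, allowing $\infty$. Their cross-ratio $\chi:\overline N\to\mathbb P^1$ can be normalized to vanish when a node separates the two pairs. These finitely many functions are holomorphic near $D_I$ and have no zeros on $N$. Together they define an immersion of $N$.

Their product $\chi_0$ vanishes on every boundary divisor meeting $D_I$. Indeed, one side of the partition defining such a divisor is contained in one side of the partition defining $D_I$.

For a large constant $C$, choose a smooth function $\psi_0$ on $N$ that equals
$$C\log|\chi_0|+\sum_\chi|\chi|^2$$
on a neighbourhood $U$ of $D_I$, and has a logarithmic singularity with coefficient at least $C$ along every boundary divisor. Such a function is obtained by patching with a partition of unity, since local choices with the same coefficients differ by smooth functions. Put
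$$\psi=\psi_0\circ\pi+\sum_{i<l}\log|y_i-y_l|.$$
The added terms are pluriharmonic, which proves (3).

The $y_i$ are zeros of $\sum_j r_j/(z-x_j)$, and $\sum_jr_j=n$. So on $M_A$ they are bounded by a constant times $\max_j|x_j|$. The $x_j$ are rational functions on $\overline N$ with poles only on the boundary. For large $C$, it follows that $\psi\to-\infty$ on $M_A$ as $\pi$ approaches the boundary.

Over a compact subset of $N$, a sequence in $M_A$ can diverge only through a collision of two points $y_i$, and then again $\psi\to-\infty$. This proves (1). The local form in (2) is immediate from the definition, and the positivity of the coefficients follows from (1). ∎

For each $I$, fix affine coordinates $(\varepsilon,\varepsilon')$ on the hyperplane $\sum_j b_j=n$, with $\varepsilon=\sum_{j\in I}b_j$ and $\varepsilon'\in\mathbb C^{n-2}$. A *box* is an open polydisc $W=\Delta\times\Delta'$ in one of these coordinate systems such that $0\notin\partial\Delta$, and such that $\overline W$ lies in $\mathcal B$ and meets no resonance hyperplane other than $H_I$.

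**Lemma 4.4.** *If $W$ is a box and $b\in W$ is nonresonant, the pair $(M_W,M_b)$ is $(p-1)$-connected.*

*Proof.* By Lemma 4.2(3), we may assume that $0\in\Delta$. Choose a smooth proper function $\beta=\beta_1(\varepsilon)+\beta_2(\varepsilon')\ge0$ on $W$ such that:

- $\beta$ vanishes only at $b$;
- $|d\beta|$ has a positive lower bound outside each neighbourhood of $b$;
- $\beta_1$ is strictly superharmonic on a closed disc $|\varepsilon|\le\rho$ in $\Delta$.

For example, identify each factor of $W$ with the unit disc so that $b$ is the origin, and add increasing radial functions. Make the first one strictly concave in the logarithm of the radius near the radius corresponding to $\varepsilon=0$.

Choose $\eta>0$ so that $\{\beta\le3\eta\}$ lies in a nonresonant box $W'\subset W$. Normalize $\psi\le0$ on $M_W$. For $\lambda>0$, the function
$$\varphi=\beta\circ r-\lambda\psi$$
is proper on $M_W$, and $\varphi\ge\beta\circ r$. We locate its critical points for small $\lambda$. Take an open neighbourhood $U'$ of $D_I$ with $\overline{U'}\subset U$, and set
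$$\Omega=M_W\cap\pi^{-1}(U')\cap\{|\varepsilon|<\rho\}.$$

*Outside $\Omega$.* By Lemma 4.2(2), the set $M_W\setminus\Omega$ is relatively compact in $M^+$. Near a boundary point of $M^+$, the coordinates of $r$ and the $t_i$ form part of a coordinate system, by Lemma 4.2(1). There $\partial\psi/\partial t_i\ne0$, by Lemma 4.3(2), whereas $\beta\circ r$ does not depend on $t_i$.

So the critical points outside $\Omega$ lie in a compact subset of $M$ that is independent of $\lambda$. At such points $d(\beta\circ r)=\lambda\,d\psi$, and hence $|d\beta|=O(\lambda)$. For small $\lambda$, they all satisfy $\varphi<\eta$.

*Inside $\Omega$.* Consider the tangent vectors that keep $\varepsilon'$ fixed. They form a complex subspace of dimension $p$. On the closure of $\Omega$ in $M_W$, both terms of $\varphi$ have nonpositive Levi form on this subspace.

Both Levi forms vanish on a vector only if $dr$ and $d\pi$ do. Such a vector is zero, since $x$ and $r$ determine $Q$, and $\dot Q=0$ forces $\dot y=0$. Thus the Levi form of $\varphi$ is negative definite on a subspace of complex dimension $p$. The real Hessian at a critical point consequently has at least $p$ negative eigenvalues, as in [AF].

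These conclusions survive a small perturbation, in the strong $C^2$ topology, to a Morse function for which $2\eta$ is a regular value. Hence $M_W$ is obtained from $\{\varphi\le2\eta\}\subset M_{W'}$ by attaching cells of dimension at least $p$.

Now take a map $(D^i,\partial D^i)\to(M_W,M_b)$ with $i\le p-1$. For small $\lambda$, the image of its boundary lies in $\{\varphi\le2\eta\}$. So the map deforms, relative to its boundary, into $M_{W'}$. By Lemma 4.2(3), this space deformation retracts onto $M_b$. ∎

If $W'\subseteq W$ are any two boxes, comparison with a common nonresonant fibre shows that
$$(M_W,M_{W'})\text{ is }(p-1)\text{-connected}. \tag{4.1}$$

### 4.4. The Main Isomorphism

**Proposition 4.5.** *Let $1\le i\le\min(p-1,2)$, and let $g:(D^i,\partial D^i)\to(M,M_{\mathbf 1})$. If $r\circ g$ is null-homotopic in $\mathcal B$ relative to the boundary, then $g$ deforms into $M_{\mathbf 1}$ relative to the boundary.*

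*Proof.* The pairwise intersections of resonance hyperplanes have real codimension four. By Lemma 4.1, so do their preimages. We may therefore assume that $r\circ g$ and its null-homotopy $h_s$ avoid these intersections. Near the compact image of the homotopy, every sufficiently small set lies in a box of comparable diameter.

We claim that the following holds for all small $\eta>0$. If $g'$ agrees with $g$ on the boundary and $r\circ g'$ is within $2\eta$ of $h_s$, then $g'$ deforms relative to the boundary until $r\circ g'$ is within $\eta$ of $h_s$.

To see this, triangulate $D^i$ very finely. By induction on dimension, choose boxes $W'_\sigma\subseteq W_\sigma$ for the simplices $\sigma$, each containing the corresponding boxes of the faces of $\sigma$, such that
$$h_s(\sigma)\subset W'_\sigma,\qquad \operatorname{diam}W'_\sigma<\eta,\qquad r(g'(\sigma))\subset W_\sigma .$$
There are at most three stages. So the boxes $W_\sigma$ can be taken of diameter $O(\eta)$, and they exist when $\eta$ is small.

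Now use (4.1) and homotopy extension on successive skeleta to push each $\sigma$ into $M_{W'_\sigma}$, within $M_{W_\sigma}$. Boundary simplices need not move. This proves the claim.

Applying the claim at finitely many values of $s$, we deform $g$ into the preimage of a small nonresonant ball about $\mathbf 1$. That preimage deformation retracts onto $M_{\mathbf 1}$. ∎

*Proof of Theorem 1.2.* The proposition applies equally to the pair $(\mathcal C,X)$. A loop in $S_\kappa$ lifts to a path in $X$, so its braid is framed.

Conversely, suppose that $p\ge2$, so that $n\ge3$. A framed braid is a path in $\mathcal C$ whose image in $\mathcal B$ is a null-homotopic loop. By the case $i=1$, the path deforms into $X$. It then projects to a loop in $S_\kappa$ with the given braid.

Finally, suppose that $p\ge3$, so that $n\ge4$. A loop with trivial monodromy lifts to a loop in $X$ that bounds a disc in $\mathcal C$. Since $\pi_2(\mathcal B)=0$, the case $i=2$ deforms this disc into $X$. ∎

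In particular, $\pi_1(S_\kappa)$ is torsion-free and residually finite when $p\ge3$, because braid groups are. We also obtain a criterion of the kind in [S1] with no lower bound on $n$.

**Corollary 4.6.** *Let $p\ge2$ and $d=\gcd(k_1,\dots,k_p)$. A pure braid of the roots is induced by a loop in $S_\kappa$ if and only if each strand has total linking number with the other strands divisible by $d$.*

*Proof.* Extend the braid to an element of $B_{n,\kappa}$. Since $Q$ is the $d$-th power of a monic polynomial, (1.1) shows that the winding number of $r_j$ is congruent modulo $d$ to minus the total linking number of the $j$-th root. This proves necessity.

For sufficiency, start with a pure extension. Carrying $y_i$ around $x_j$ changes the winding number of $r_j$ by $\pm k_i$. It changes neither the other winding numbers nor the braid of the roots. So we can make the extension framed, and Theorem 1.2 applies. ∎

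## 5. Future Directions

When $p=3$, the cover $Y$ is the product of $\mathrm{Aff}(\mathbb C)$ and an affine surface. A non-aspherical $2$-complex has nonzero second homotopy group, so Theorem 1.1 gives $\pi_2(S_\kappa)\ne0$. For larger $p$, our proof does not locate the first nonzero higher homotopy group. Lemma 4.4 suggests an answer, but it treats only one resonance at a time.

**Open Problem 5.1.** For $p\ge4$, is $\pi_i(S_\kappa)$ zero for $2\le i\le p-2$ and nonzero for $i=p-1$?

Shifting and rotation are defined for delta sequences in every finite Coxeter group, whereas Section 3 uses the supports of permutations.

**Open Problem 5.2.** Is there an analogue of Theorem 3.4 for other finite Coxeter groups, with $n$ replaced by the Coxeter number?
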